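\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Compactness in the affine Sobolev inequality:\\ a criterion for arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all open sets $\Omega\subset\R^N$ for which the unit ball of the affine Sobolev functional in $W_0^{1,p}(\Omega)$ is bounded, and all for which it is relatively compact, in $L^q(\Omega)$. The criterion holds for every $N\ge2$, $1\le p<\infty$ and subcritical $q\in(0,\infty]$, and comes with two-sided estimates of the embedding constant and of the measure of noncompactness. For semialgebraic sets it reduces to a condition on the volume of single inscribed ellipsoids, and the exact range of this reduction is $-\frac1N<\frac1q-\frac1p\le\frac1N$.
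\end{abstract}

\section{Introduction}
The inequality of Zhang \cite{Zhang} and of Lutwak, Yang and Zhang \cite{LYZ},
\begin{equation}
J_p(u):=\Big(\int_{S^{N-1}}\|\omega\cdot\nabla u\|_p^{-N}\dd S_\omega\Big)^{-1/N}\ge C\|u\|_{\frac{Np}{N-p}},\qquad 1\le p<N,
\end{equation}
replaces the gradient norm in the Sobolev inequality by a smaller quantity, which is invariant under $SL(N)$ and makes sense for all $p\ge1$. The affine ball
\[
\B=\{u\in W^{1,p}_0(\Omega):\ J_p(u)\le1\}
\]
is unbounded in $W^{1,p}$ even when $\Omega$ is bounded, so the Rellich--Kondrachov theorem does not apply to it.

Schindler and Tintarev \cite[Section 3.3]{ST} proved, for $p=2<N$ and $2<q<\frac{2N}{N-2}$, that $\B$ is relatively compact in $L^q$ if $\Omega$ is \emph{affine-null}. This means that $|\liminf T_k^{-1}(\Omega-y_k)|=0$ whenever $T_k\in SL(N)$ and $|T_k|+|y_k|\to\infty$. (We allow all shifts $y_k\in\R^N$, as their proof does.) They continued this study for other $p$ in \cite{ST2}. For bounded $\Omega$, compactness in $L^p$ for all $p\ge1$ is due to Haddad, Jim\'enez and Montenegro \cite{HJM}; see \cite{LM} for the $BV$ case and \cite{MS} for extremals. To our knowledge, only sufficient conditions on $\Omega$ have been available.

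Our first result, Theorem~\ref{thm:main}, gives a necessary and sufficient condition, for all exponents and with no assumption on the open set. Call an ellipsoid almost inscribed in $\Omega$ if its part outside $\Omega$ carries at most a fixed fraction of its capacity, computed in coordinates in which it is the unit ball. For $q\ge p$, \emph{the set $\B$ is relatively compact in $L^q$ if and only if the volumes of almost inscribed ellipsoids tend to zero at infinity}. For $q<p$ single ellipsoids are replaced by disjoint families of homothetic ones. The condition holds even for some domains of full measure in $\R^N$, which are not affine-null.

The Euclidean model is the criterion of Molchanov \cite{Mol}, as developed by Maz'ya \cite[Chapters 14, 15]{Maz}. That any fraction of the capacity may be used was found by Maz'ya and Shubin \cite{MSh}; see also \cite{BB}. Our local estimates and the covering argument come from that theory. The additional point is the control of ellipsoids of degenerating shape.

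Our second result, Theorem~\ref{thm:geom}, is specific to the affine setting. Let $V(\Omega)$ be the supremum of the volumes of ellipsoids contained in $\Omega$. \emph{If $\Omega$ is semialgebraic and}
\begin{equation}\label{eq:range}
-\frac1N<\frac1q-\frac1p\le\frac1N,
\end{equation}
\emph{then $\B$ is bounded in $L^q$ if and only if $V(\Omega)<\infty$, and relatively compact if and only if $V(\Omega\cap\{|x|>R\})\to0$ as $R\to\infty$.} The range \eqref{eq:range} cannot be enlarged. Thus on such sets an inequality with $q=p$ improves by itself to exponents below $p$, which for the gradient norm fails already on a strip. The reason is the geometric inequality
\begin{equation}\label{eq:vol}
\int_\Omega\dist(x,\partial\Omega)^N\dd x\le C\,V(\Omega)^2,
\end{equation}
whose proof is the longest in the paper.

Section 2 collects the local estimates. Section 3 contains the general criterion and its application to ground states. Inequality \eqref{eq:vol} is proved in Section 4 and used in Section 5. Section 6 lists open problems, and the Appendix quotes what we need from semialgebraic geometry.

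\section{Elementary estimates}
Throughout, $N\ge2$, $\Omega\subset\R^N$ is open and nonempty, $1\le p<\infty$, $0<q\le\infty$, and
\[
\alpha:=\frac1N+\frac1q-\frac1p>0,\qquad \frac1s:=\Big(\frac1q-\frac1p\Big)_+,\qquad \mu:=\alpha-\frac1s>0 .
\]
Nothing is lost by assuming $\alpha>0$: otherwise the dilations of a single function show that $\B$ is never relatively compact in $L^q$. The space $W_0^{1,p}(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in $W^{1,p}(\R^N)$. We write $B_R=\{|x|<R\}$, and $|T|$ for the operator norm. A number $\gamma\in(0,1)$ is fixed arbitrarily. In Sections 2 and 3 the constants $c,C>0$, and those implicit in $\asymp$, depend only on $N,p,q,\gamma$.

\subsection{Comparison with the gradient norm}
The next lemma is due to Huang and Li \cite{HL}.

\begin{lemma}\label{lem:john}
Let $u\in W^{1,p}(\R^N)$. Then $J_p(u)\le C\|\nabla(u\circ T)\|_p$ for all $T\in SL(N)$, and $\|\nabla(u\circ T_u)\|_p\le CJ_p(u)$ for some $T_u\in SL(N)$.
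\end{lemma}
\begin{proof}
For $u\ne0$ let $K_u$ be the unit ball of the norm $\xi\mapsto\|\xi\cdot\nabla u\|_p$. Then $J_p(u)=(N|K_u|)^{-1/N}$, and $K_{u\circ T}=T^{-1}K_u$ contains the ball of radius $1/\|\nabla(u\circ T)\|_p$. This gives the first claim. By John's theorem, $B_r\subset K_{u\circ T}\subset \bar B_{r\sqrt N}$ for some $T$ and $r$, and then $\|\nabla(u\circ T)\|_p\le N/r\le CJ_p(u)$.
\end{proof}

Note that $\|\nabla(u\circ T)\|_p=\|T^*\nabla u\|_p$.

\subsection{Almost inscribed ellipsoids}
For compact $F\subset\bar B_1$, let $\capa F$ be the infimum of $\|\nabla\varphi\|_p^p$ over Lipschitz functions $\varphi$ with compact support in $B_2$ and $\varphi\ge1$ on $F$.

\begin{definition}
An \emph{ellipsoid of shape} $T\in SL(N)$ is a set $E=g(\bar B_1)$, where $g(x)=y+rTx$, $r>0$. It is \emph{almost inscribed} in $\Omega$ if
\[
\capa(\bar B_1\setminus g^{-1}\Omega)\le\gamma\capa\bar B_1 .
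\]
\end{definition}
This property does not depend on the choice of $g$, and it holds if $E\subset\Omega$.

\begin{lemma}\label{lem:local}
Let $E=g(\bar B_1)$ have shape $T$.

\noindent{\rm(a)} If $E$ is not almost inscribed, then
\begin{equation}\label{eq:local}
\|u\|_{L^q(E)}\le C|E|^\alpha\|T^*\nabla u\|_{L^p(E)},\qquad u\in W_0^{1,p}(\Omega).
\end{equation}
{\rm(b)} If $E$ is almost inscribed, there is a Lipschitz function $w$ with compact support in $B_{1-c}\cap g^{-1}\Omega$ such that $0\le w\le1$, $\int w\ge c$ and $\|\nabla w\|_p\le C$. Consequently $|E\cap\Omega|\ge c|E|$, and a multiple $w_E$ of $w\circ g^{-1}$ satisfies
\[
\|T^*\nabla w_E\|_p=1,\qquad\|w_E\|_q\ge c|E|^\alpha .
\]
\end{lemma}
\begin{proof}
By a change of variables we may assume that $g$ is the identity. Put $F=\bar B_1\setminus\Omega$.

(a) Let $u\in C_0^\infty(\Omega)$ have mean $m$ on $B_1$. The Sobolev--Poincar\'e inequality bounds $u-m$ in $L^q(B_1)$ and in $W^{1,p}(B_1)$ by $C\|\nabla u\|_{L^p(B_1)}$. By reflection and cut-off, $m-u$ extends from $\bar B_1$ to a Lipschitz function $\varphi$ supported in $B_2$ with $\|\nabla\varphi\|_p\le C\|\nabla u\|_{L^p(B_1)}$. Since $\varphi=m$ on $F$, we have $|m|^p\gamma\capa\bar B_1\le\|\nabla\varphi\|_p^p$, and \eqref{eq:local} follows.

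(b) Fix $\theta\in(0,1)$ with $\gamma<\theta^{2p}$. Multiplying a nearly optimal function by a constant close to $1$ and truncating, we get an admissible $\varphi$ with $0\le\varphi\le1$, $\varphi=1$ near $F$, and $\|\nabla\varphi\|_p^p\le\theta^{2p}\capa\bar B_1$. By Jensen's inequality its spherical means satisfy $\bar\varphi(r)^p\capa\bar B_r\le\|\nabla\varphi\|_p^p$. As $\capa\bar B_r$ is continuous in $r$, there is $\eta=\eta(N,p,\gamma)>0$ such that $\bar\varphi\le\theta$ on $[1-3\eta,1]$. Take $w=\zeta(1-\varphi)$, where $\zeta\in C_0^\infty(B_{1-\eta})$ is a cut-off equal to $1$ on $B_{1-2\eta}$.
\end{proof}

\subsection{Avoiding an algebraic set}
For nonzero polynomials $P$ of degree at most $\nu$,
\begin{equation}\label{eq:tube}
|\{x\in B_1:\dist(x,P^{-1}(0))\le\delta\}|\to0\quad\text{as }\delta\to0,\text{ uniformly in }P.
\end{equation}
Indeed, for normalized $P$ this set lies in $\{|P|\le C_\nu\delta\}$, and the normalized polynomials form a compact set.

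\begin{lemma}\label{lem:avoid}
There is $\delta=\delta(N,p,\gamma,\nu)\in(0,1)$ with the following property. If $E$ is almost inscribed and $P\ne0$ has degree at most $\nu$, then $E$ contains an almost inscribed translate $E'$ of $\delta E$ on which $P$ has no zeros.
\end{lemma}
\begin{proof}
We may assume $E=\bar B_1$. Take $w$ from Lemma~\ref{lem:local}(b), and let $G$ consist of the points of $\supp w$ at distance greater than $\delta$ from $P^{-1}(0)$. For small $\delta$ we have $\int_Gw\ge c/2$ by \eqref{eq:tube}, and the closed $\delta$-balls centered in $G$ lie in $E$. Suppose none of them is almost inscribed. Covering $G$ by such balls with bounded overlap and using \eqref{eq:local} with $q=p$, we get $\|w\|_{L^p(G)}\le C\delta$. This is a contradiction for small $\delta$.
\end{proof}

\section{Compactness and ground states}
\subsection{The criterion}
\begin{definition}
A \emph{packing} of shape $T$ is a finite family $\F$ of pairwise disjoint almost inscribed ellipsoids of shape $T$. Set
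\[
[\F]=\big\|(|E|^\alpha)_{E\in\F}\big\|_{\ell^s}=
\begin{cases}\max_{E\in\F}|E|^\alpha,& q\ge p,\\[2pt]
\big(\sum_{E\in\F}|E|^{1+s/N}\big)^{1/s},&q<p,\end{cases}
\]
and $[\emptyset]=0$. Let $\Theta$ be the supremum of $[\F]$ over all packings of all shapes, let $\Theta_R$ be the supremum over those whose members do not meet $\bar B_R$, and let $\Theta_\infty=\lim_{R\to\infty}\Theta_R$.
\end{definition}

Put $\Lambda=\sup_{u\in\B}\|u\|_q$. Let $\beta$ be the infimum of those $\varepsilon$ for which $\B$ contains a finite $\varepsilon$-net with respect to $\|\cdot\|_q$, with $\beta=\infty$ if $\Lambda=\infty$.

\begin{theorem}\label{thm:main}
For every open set $\Omega\subset\R^N$,
\[
\Lambda\asymp\Theta\qquad\text{and}\qquad\beta\asymp\Theta_\infty .
\]
In particular, $\B$ is bounded in $L^q(\Omega)$ if and only if $\Theta<\infty$, and it is relatively compact in $L^q(\Omega)$ if and only if $\Theta_\infty=0$.
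\end{theorem}
\begin{proof}
We use H\"older's inequality in the form
\begin{equation}\label{eq:holder}
\sup\{\|(a_ib_i)\|_{\ell^q}:\ \|a\|_{\ell^p}=1\}=\|b\|_{\ell^s}.
\end{equation}

\emph{Step 1: lower bounds.} Given a packing $\F$, consider $\sum_{E\in\F}a_Ew_E$ with $\|a\|_{\ell^p}=1$. By Lemmas~\ref{lem:john} and \ref{lem:local}(b) and by \eqref{eq:holder}, there is $u\in\B$, supported in the union of $\F$, with $\|u\|_q\ge c[\F]$. Hence $\Lambda\ge c\Theta$. If $\Lambda<\infty$, the elements of a finite $\varepsilon$-net tend to zero in $L^q(\R^N\setminus B_R)$ as $R\to\infty$ (for $q=\infty$ because then $p>N$). Using packings outside $\bar B_R$ we get $\varepsilon\ge c\Theta_\infty$. Thus $\beta\ge c\Theta_\infty$.

\emph{Step 2: packings of a given shape.} Let $\F$ have shape $T$, and apply Lemma~\ref{lem:avoid} with $P=|x|^2-R^2$ to each $E\in\F$. Each $E'$ lies either outside $\bar B_R$ or inside $B_R$. Those inside have longest semiaxis less than $R$, so each has volume at most $|B_R||T|^{-N}$. Their total volume is at most $|B_R|$. Since $\alpha=\mu+1/s$, we obtain
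\begin{equation}\label{eq:shape}
[\F]\le C\Theta_R+CR^{N\alpha}|T|^{-N\mu}.
\end{equation}
Moreover, if $E'\subset B_R$, then the center of $E$ lies in $B_{R'}$, where $R'=(1+1/\delta)R$. So the last term of \eqref{eq:shape} can be omitted when all centers are outside $B_{R'}$.

As $|T|\ge1$, \eqref{eq:shape} shows that $\Theta_\infty<\infty$ implies $\Theta<\infty$. In proving the upper bounds we may therefore assume $\Theta<\infty$. Almost inscribed ellipsoids then have bounded volume.

\emph{Step 3: covering.} Fix $T$, $u\in C_0^\infty(\Omega)$ and a Borel set $A$. A small ellipsoid of shape $T$ centered at $x\in A\cap\supp u$ is almost inscribed, and a large one is not. So there is an almost inscribed one, $E_x$, whose concentric double $\hat E_x$ is not. By the Besicovitch theorem, applied in coordinates in which these ellipsoids are balls, $A\cap\supp u$ is covered by $C(N)$ countable disjoint families of sets $\hat E_x$. Applying \eqref{eq:local} and \eqref{eq:holder} to each family, we get
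\[
\|u\|_{L^q(A)}\le C\sup[\F]\;\|T^*\nabla u\|_p,
\]
with the supremum over packings of shape $T$ centered in $A$. By Step 2 and density, for all $u\in W_0^{1,p}(\Omega)$, $T\in SL(N)$ and $R>0$,
\begin{align}
\|u\|_q&\le C\Theta\,\|T^*\nabla u\|_p,\label{eq:a}\\
\|u\|_q&\le C\big(\Theta_R+R^{N\alpha}|T|^{-N\mu}\big)\|T^*\nabla u\|_p,\label{eq:b}\\
\|u\|_{L^q(\R^N\setminus B_{R'})}&\le C\Theta_R\|T^*\nabla u\|_p.\label{eq:c}
\end{align}

\emph{Step 4: upper bounds.} For $u\in\B$ take $T=T_u$. Then \eqref{eq:a} gives $\Lambda\le C\Theta$. Fix $R$ and $\varepsilon>0$. By \eqref{eq:b} there is $M$ such that $\|u\|_q\le C\Theta_R+\varepsilon$ whenever $|T_u|>M$. The remaining $u\in\B$ satisfy $\|\nabla u\|_p\le CM^{N-1}$. They are also bounded in $L^p$, by \eqref{eq:a} for the exponent $q=p$, because almost inscribed ellipsoids have bounded volume. By the Rellich--Kondrachov theorem they contain a finite $\varepsilon$-net for $L^q(B_{R'})$. By \eqref{eq:c}, this net together with $0$ is a $C(\Theta_R+\varepsilon)$-net of $\B$ in $L^q(\Omega)$. Hence $\beta\le C\Theta_\infty$.
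\end{proof}

\subsection{Comparison with affine-null sets}
\begin{remark}
An affine-null set has $\Theta_\infty=0$ for $q\ge p$, so Theorem~\ref{thm:main} contains the theorem of \cite{ST}. Indeed, otherwise there are almost inscribed ellipsoids $E_k=y_k+r_kT_k\bar B_1$ with $|y_k|\to\infty$ and $\inf r_k>0$. By repeated use of Lemma~\ref{lem:avoid} we may take $r_k$ bounded. A subsequence of $w_{E_k}(y_k+T_k\,\cdot)$ then converges in $L^1$ and almost everywhere to some $w\neq0$. Along this subsequence, almost every point of $\{w\ne0\}$ lies in $\liminf T_k^{-1}(\Omega-y_k)$.
\end{remark}

\begin{example}
Write $x=(x_1,\bar x)$ and let $H=\{|\bar x|(1+x_1^2)<1\}$, a set of finite measure. Cut $\R^N$ by spheres centered at $0$ into a ball $\omega_1$ and shells $\omega_2,\omega_3,\dots$, all open, with $|\omega_j|=1/j$. The set $\Omega=H\cup\bigcup_j\omega_j$ is connected and has full measure, so it is not affine-null. Yet $\B$ is relatively compact in $L^q$ for all $p,q$ with $\alpha>0$.

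To see this, take a packing outside $\bar B_R$ and use Lemma~\ref{lem:avoid} to pass to ellipsoids that miss $\partial H$. Those in $H$ contribute at most $|H\setminus B_R|^\alpha$. The others are almost inscribed in $\Omega'=\bigcup_{j\ge j(R)}\omega_j$, where $j(R)\to\infty$. Lemma~\ref{lem:local}(b) gives $\Theta(\omega_j)\le C|\omega_j|^\alpha$. By \eqref{eq:a} on each $\omega_j$ and by \eqref{eq:holder},
\[
\Theta(\Omega')\le C\Lambda(\Omega')\le C\|(j^{-\alpha})_{j\ge j(R)}\|_{\ell^s}\to0,
\]
since $\alpha>1/s$. Thus $\Theta_\infty(\Omega)=0$.
\end{example}

\subsection{Ground states}
\begin{corollary}
Let $p>1$ and $\Theta_\infty=0$. Then
\begin{equation}\label{eq:gs}
\inf\{J_p(u):\ u\in W_0^{1,p}(\Omega),\ \|u\|_q=1\}
\end{equation}
is attained. If moreover $p=2$, $1<q<\infty$ and $\Omega$ is connected, then
\[
-\sum_{i,j}(A[u]^{-1})_{ij}\,\partial_i\partial_ju=u^{q-1},\qquad A[u]_{ij}=\int_\Omega\partial_iu\,\partial_ju\dd x,
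\]
has a positive solution $u\in W_0^{1,2}(\Omega)\cap C^\infty(\Omega)$.
\end{corollary}
\begin{proof}
Let $(u_k)$ be minimizing. By \eqref{eq:b} with $R$ large, the matrices $T_{u_k}$ are bounded. As in Step 4, $(u_k)$ is then bounded in $W^{1,p}$. A subsequence converges to some $u$, weakly in $W^{1,p}$ and strongly in $L^q$. The functions $\omega\mapsto\|\omega\cdot\nabla u_k\|_p$ are equi-Lipschitz, so along a further subsequence they converge uniformly on the sphere. The limit is at least $\|\omega\cdot\nabla u\|_p>0$. Hence $J_p(u)\le\lim J_p(u_k)$, and $u$ is a minimizer.

For the second claim we argue as in \cite{ST}, where it is shown that $J_2$ is a multiple of $(\det A[u])^{1/2N}$. Replacing $u$ by $|u|$, we may assume $u\ge0$. The Euler--Lagrange equation is $-\sum(A[u]^{-1})_{ij}\partial_i\partial_ju=Nu^{q-1}$, with a constant positive definite matrix. Elliptic regularity and the strong maximum principle make $u$ positive and smooth, and $N^{1/q}u$ is the required solution.
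\end{proof}

\section{Ellipsoids in semialgebraic sets}
A semialgebraic set has \emph{complexity} at most $\nu$ if it is a Boolean combination of $\nu$ sets $\{P>0\}$ with $\deg P\le\nu$. This notion is affine invariant. The boundary of such a set lies in the zero set of a nonzero polynomial of degree at most $\nu^2$. We write $d(x)=\dist(x,\R^N\setminus\Omega)$.

\begin{theorem}\label{thm:vol}
Every open set $\Omega\subset\R^N$ of complexity at most $\nu$ satisfies
\[
\int_\Omega d^N\dd x\le C(N,\nu)\,V(\Omega)^2 .
\]
\end{theorem}

The exponent $2$ has a familiar source. The unit neighborhood of a curved box with sides $\sigma_1,\dots,\sigma_k\ge1$ should contain a straight box with sides $\sqrt{\sigma_1},\dots,\sqrt{\sigma_k}$. To sum over the boxes without a logarithmic loss, we show that a much larger straight box exists, unless the curved one is thin or uses a definite part of the total curvature.

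In this section all objects depend on a parameter, usually suppressed. It is either a point $\tau$ of a semialgebraic set or an index $n$. Sets and maps depending on $\tau$ are called \emph{tame} if they are semialgebraic jointly with $\tau$. Those depending on $n$ are called tame if they are members of such a family, that is, if their complexity is bounded. Constants in $\lesssim$ and $\asymp$ do not depend on the parameter. Cubes have edges parallel to the axes, and $Q=(0,1)^k$. By \eqref{eq:tube},
\begin{equation}\label{eq:cube}
\text{a tame subset of $Q$ of measure $\gtrsim1$ contains a cube of side $\gtrsim1$.}
\end{equation}

\subsection{Two consequences of the preparation theorem}
The preparation theorem is stated in the Appendix. Its use for integrals depending on parameters goes back to Comte, Lion and Rolin \cite{CLR}.

\begin{lemma}\label{lem:log}
{\rm(a)} If $f$ is a tame function of one variable and $\lambda>0$, the set $\{|f'|>\lambda|f|\}$ has length $\lesssim1/\lambda$.

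\noindent{\rm(b)} Given a fixed number of tame functions on $Q$, there is a subcube of side $\gtrsim1$ on which each of them is $C^2$ and satisfies $|Df|+|D^2f|\lesssim|f|$. In particular, $\sup|f|\lesssim\inf|f|$ on this subcube.
\end{lemma}
\begin{proof}
(a) Extend $f$ and $f'$ by zero where they are undefined, and prepare them. We get a nonempty set $Z$ with boundedly many points such that, on each component of $\R\setminus Z$, the function $f$ is $C^1$ and each of $|f|,|f'|$ is comparable to a function $a|t-\theta|^r$ with $\theta\in Z$ and $r$ bounded. Both vary by a bounded factor on the interval of radius $\frac12\dist(t,Z)$ about $t$. The mean value theorem gives $|f'(t)|\dist(t,Z)\lesssim|f(t)|$, which proves (a).

(b) The functions are $C^2$ outside a tame null set. Apply (a) along the coordinate lines to them and to their first derivatives. For a large fixed $\lambda$, all these functions $g$ satisfy $|\partial_ig|\le\lambda|g|$ on a tame set of measure at least $\frac12$. Now use \eqref{eq:cube}. The last claim follows from Gronwall's inequality.
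\end{proof}

A \emph{monomial} is a function $z\mapsto c(\tau)e^{r\cdot z}$, where $c>0$ is semialgebraic and $r\in\mathbb Q^k$ is independent of $\tau$. A \emph{logarithmic chart} of an open set $U\subset\R^k$ is a $C^1$ diffeomorphism $\chi:\Pi\to U$ such that:
\begin{itemize}
\item $\Pi$ is convex, and each point of $\Pi$ is within distance $C_0$ of a cube of side $c_0$ contained in $\Pi$, with $c_0,C_0>0$ independent of $\tau$;
\item $\chi$ is tame in the variables $y_j=e^{z_j}$, and $|\det D\chi|$ is comparable to a monomial.
\end{itemize}

\begin{lemma}\label{lem:chart}
Let $f_1,\dots,f_l$ be positive tame functions on a tame set $U\subset\R^k$. Up to a null set, $U$ is a finite union of tame open sets each of which, when nonempty, has a logarithmic chart $\chi$ with every $f_i\circ\chi$ comparable to a monomial.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. By preparation and cell decomposition, after discarding null sets, we may assume that
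\[
U=\{(x',x_k):x'\in U',\ a<\pm(x_k-\theta)<b\},\qquad f_i\asymp A_i|x_k-\theta|^{r_i}.
\]
Here $a,b,\theta,A_i$ are tame $C^1$ functions on an open set $U'$, except that $b\equiv\infty$ is allowed, and either $a\equiv0$ or $a>0$. On the part where $b<2a$ we have $f_i\asymp A_ia^{r_i}$. There we replace $(\theta,a,b,A_i,r_i)$ by $(\theta\pm a,0,b-a,A_ia^{r_i},0)$. So we may assume $b\ge2a$.

By induction we may assume that $U'$ has a logarithmic chart $\chi':\Pi'\to U'$ in which $A_i,a,b$ are comparable to monomials. Write those of $a$ and $b$ as $e^{l_-}$ and $e^{l_+}$, with the conventions $l_-=-\infty$ if $a\equiv0$ and $l_+=\infty$ if $b\equiv\infty$. After adding a constant to $l_+$ we have $l_+-l_-\ge1$ on $\Pi'$. Let $\eta_{z'}$ be the increasing affine map of $(e^{l_-},e^{l_+})$ onto $(a,b)$, chosen to be a translation if $b\equiv\infty$. Since $b\ge2a$, its slope is $\asymp1$, and $\eta_{z'}(y)\asymp y$. Set
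\[
\Pi=\{z'\in\Pi',\ l_-<z_k<l_+\},\qquad\chi(z)=\big(\chi'(z'),\ \theta(\chi'(z'))\pm\eta_{z'}(e^{z_k})\big).
\]
All the requirements are immediate except the one on cubes. Given $z\in\Pi$, there is an affine function $l$ of bounded slope with $l_-\le l\le l_+-1$ on $\Pi'$ and $l(z')\le z_k\le l(z')+1$. Namely, take a convex combination of $l_-$ and $l_+-1$ if both are finite, and otherwise a shift of the finite one, or a constant. Over a cube of $\Pi'$ near $z'$, the strip between $l$ and $l+1$ contains the required cube.
\end{proof}

\subsection{Thick graphs of small curvature}
Let $1\le k\le N$, let $U\subset\R^k$ be open, and let $F:U\to\R^{N-k}$ be a $C^2$ map whose graph lies in an open set $\Omega\neq\R^N$. Put $\rho(x)=d(x,F(x))$. Let $\K(x)$ be the largest absolute value of a $k\times k$ minor of the derivative of the map $x\mapsto DF(x)\in\R^{k(N-k)}$. For $k=N$ put $\K=0$.

\begin{lemma}\label{lem:blow}
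Let $\Omega_n$, $F_n$ as above and $C^1$ maps $\psi_n:Q\to U_n$ be tame, with $|DF_n|\lesssim1$. Suppose that, uniformly on tame subsets of $Q$ of measure $\gtrsim1$,
\begin{equation}\label{eq:hyp}
\rho^{2N-k}|\det D\psi|\gtrsim1,\qquad\rho\,|(D\psi)^{-1}|\to0,\qquad\K\rho^{k-2N}\to0,
\end{equation}
where $\rho$ and $\K$ are evaluated at $\psi(t)$. Then $V(\Omega_n)$ is unbounded.
\end{lemma}
\begin{proof}
By \eqref{eq:cube} we may assume that \eqref{eq:hyp} holds on all of $Q$. We may then compose $\psi$ with any tame map $Q\to Q$ whose derivative is bounded and has bounded inverse. In particular, we may pass to subcubes of side $\gtrsim1$. We also pass freely to subsequences.

\emph{Step 1: a triangular form.} We arrange, successively for $j=1,\dots,k$, that for some number $\sigma_j>0$
\begin{equation}\label{eq:tri}
\psi^j\text{ depends only on }t_1,\dots,t_j,\quad|\partial_j\psi^j|\asymp\sigma_j,\quad|\partial_l\psi|\lesssim\sigma_j\ \text{ for }l\ge j,
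\end{equation}
where $\psi^j$ is the $j$th component. Suppose this holds for the indices less than $j$. Apply Lemma~\ref{lem:log}(b) to the entries of $D\psi$, and let $\sigma_j=\max_{i,l\ge j}\sup|\partial_l\psi^i|$. After renumbering $t_j,\dots,t_k$ and $x_j,\dots,x_k$, we have $|\partial_j\psi^j|\asymp\sigma_j$. The last condition in \eqref{eq:tri} holds because $\partial_l\psi^i=0$ for $i<j\le l$. Also $0<\sigma_j\lesssim\sigma_i$ for $i<j$. Replace the variable $t_j$ by
\[
\tilde t_j=\sigma_j^{-1}\big(\psi^j(t)-\psi^j(t_1,\dots,t_{j-1},\tfrac12,\dots,\tfrac12)\big).
\]
Then $|\partial_j\tilde t_j|\asymp1$, and all $\partial_i\tilde t_j$ are bounded. For $i<j$ this follows from $|\partial_i\partial_l\psi^j|\lesssim\sigma_j$, $l\ge j$. So the change of variables is injective, its derivative is bounded with bounded inverse, and its image contains a cube of side $\gtrsim1$, to which we restrict. Each column of $D\psi$ changes by a bounded multiple of the $j$th column. Hence \eqref{eq:tri} now holds for all indices up to $j$.

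At the end $|\det D\psi|\asymp\sigma_1\cdots\sigma_k$. Put $\phi=(\psi,F\circ\psi)$. One more application of Lemma~\ref{lem:log}(b) gives a number $r>0$ such that, on $Q$,
\begin{equation}\label{eq:der}
r\le\rho\circ\psi\lesssim r,\quad|D\partial_j\phi|+|D^2\partial_j\phi|\lesssim\sigma_j,\quad|D(DF\circ\psi)|\lesssim1 .
\end{equation}
By \eqref{eq:hyp}, $r/\sigma_j\to0$ for each $j$, and $m:=r^{2N-k}\sigma_1\cdots\sigma_k\gtrsim1$. We may assume that $m$ and all ratios $\sigma_i/\sigma_j$ converge in $[0,\infty]$.

\emph{Step 2: parabolic rescaling.} Let $t^0$ be the center of $Q$, $x_0=\psi(t^0)$, and $v_j=\partial_j\psi(t^0)/\sigma_j$. The vectors $v_j$ are bounded and $|\det(v_1,\dots,v_k)|\asymp1$. Let $A$ be the matrix with columns $\sqrt{r\sigma_j}\,v_j$, so that $r|A^{-1}|\to0$. For $w\in\R^k$ put $t_j(w)=t_j^0+\sqrt{r/\sigma_j}\,w_j$, $x(w)=\psi(t(w))$, and
\begin{align*}
\Psi(w)&=A^{-1}(x(w)-x_0),\\
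G(w)&=r^{-1}\big[F(x(w))-F(x_0)-DF(x_0)(x(w)-x_0)\big].
\end{align*}
The domains of these maps exhaust $\R^k$. By \eqref{eq:der}, $|\partial_i\partial_j\phi|$ and $|\partial_i\partial_j\partial_l\phi|$ are $\lesssim\min(\sigma_i,\sigma_j)$. So the second derivatives of $\phi(t(w))$ in $w$ are $O(r)$, and the third are $o(r)$. Since $\Psi(0)=0$, $D\Psi(0)=I$, $G(0)=0$ and $DG(0)=0$, we get, locally in $C^2$,
\[
\Psi(w)\to w,\quad G(w)\to\tfrac12\Gamma(w,w),\quad\text{where }\ \Gamma_{ij}=\lim\sqrt{\sigma_i\sigma_j}\,D^2F(x_0)(v_i,v_j).
\]
Consider the open set $W=\{(w,\zeta)\in\R^k\times\R^{N-k}:|\zeta-\frac12\Gamma(w,w)|<1\}$ and the affine maps
\[
g(w,\zeta)=\big(x_0+Aw,\ F(x_0)+DF(x_0)Aw+r\zeta\big),\qquad|\det Dg|\asymp\sqrt m .
\]
Let $(w,\zeta)$ range over a compact subset of $W$. For large $n$ we have $w=\Psi(w')$ with $w'=w+o(1)$, and
\[
g(w,\zeta)=\big(x(w'),\,F(x(w'))+r(\zeta-G(w'))\big),\qquad|\zeta-G(w')|<1 .
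\]
This point lies in $\Omega_n$ because $\rho\circ\psi\ge r$. Therefore $\liminf V(\Omega_n)/\sqrt m\gtrsim V(W)>0$. This finishes the proof if $m\to\infty$, and also if $k=N$, when $W=\R^N$.

\emph{Step 3: a flat direction.} Let $m$ be bounded and $k<N$. The matrices $D(DF\circ\psi)(t^0)$ are bounded, and their $k\times k$ minors are at most $\K|\det D\psi|=o(m)$. So their limit annihilates a vector $c\ne0$. Thus the vectors $H_{ij}=\sigma_jD^2F(x_0)(v_i,v_j)$ are bounded, and $\sum_jc_jH_{ij}\to0$ for every $i$.

Let $\sigma=\max\{\sigma_j:c_j\ne0\}$ and $\xi_j=\lim c_j\sqrt{\sigma_j/\sigma}$. Then $\xi\ne0$, and
\[
\sum_j\Gamma_{ij}\xi_j=\lim\sqrt{\frac{\sigma_i}{\sigma}}\sum_jc_jH_{ij}
=\lim\sqrt{\frac{\sigma}{\sigma_i}}\sum_jc_j\frac{\sigma_j}{\sigma}H_{ji}.
\]
The first limit is zero if $\sigma_i/\sigma$ is bounded, and the second is zero otherwise. So $\Gamma(\cdot,\xi)=0$, and $W$ is invariant under translations along $(\xi,0)$. Hence $W$ contains an infinite cylinder and $V(W)=\infty$.
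\end{proof}

\subsection{Proof of Theorem~\ref{thm:vol}}
We prove the following by induction on $k=0,\dots,N$. \emph{If $\Omega_\tau$ is open, $V(\Omega_\tau)\le1$, $S_\tau\subset\Omega_\tau$ has dimension at most $k$, and both families are tame, then}
\begin{equation}\label{eq:ind}
\int_{S}d^{2N-k}\dd\mathcal H^k\lesssim1 .
\end{equation}
The theorem follows by dilation from the case $k=N$, $S=\Omega$, applied to the family of all open sets of complexity at most $\nu$ with $V\le1$.

Since $V\le1$, we have $d\lesssim1$. For $k=0$ the set $S$ has boundedly many points, and \eqref{eq:ind} is clear. Let $k\ge1$. By the Appendix we may assume that $S$ is the graph of a tame $C^2$ map $F:U\to\R^{N-k}$ with $|DF|\lesssim1$. By Lemma~\ref{lem:chart} we may assume that $U$ has a logarithmic chart $\chi:\Pi\to U$ in which $(\rho\circ\chi)^{2N-k}|\det D\chi|$ is comparable to a monomial $m(z)$. We must show that $\int_\Pi m\lesssim1$.

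\emph{Step 1: the thin part and the curved part.} For $M\ge1$ let
\[
X_M=\{x\in U:\rho\,|D(\chi^{-1})|>1/M\},\qquad Y_M=\{x\in U:\K>\rho^{2N-k}/M\}.
\]
We claim that
\begin{equation}\label{eq:XY}
\int_{X_M\cup Y_M}\rho^{2N-k}\dd x\lesssim M.
\end{equation}
Any $k$ entries of $DF$ form a bounded tame map into $\R^k$, whose fibers have boundedly many isolated points. By the area formula $\int_U\K\lesssim1$, which takes care of $Y_M$.

Write $\chi^{-1}=(\log y_1,\dots,\log y_k)$ with tame functions $y_i>0$. Then $X_M$ is covered by the sets $X^{ij}=\{\rho|\partial_jy_i|>y_i/(kM)\}$. Let $x'\in\R^{k-1}$ label the lines parallel to the $j$th axis that meet $U$, and let $\rho^*(x')$ be the supremum of $\rho$ on such a line. By Lemma~\ref{lem:log}(a), the line meets $X^{ij}$ in a set of length $\lesssim M\rho^*(x')$. On each line choose, semialgebraically, a point $x$ with $\rho(x)\ge\rho^*(x')/2$. The points $(x,F(x))$ form a tame set $S'$ of dimension at most $k-1$. By the induction hypothesis,
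\[
\int_{X^{ij}}\rho^{2N-k}\dd x\lesssim M\int(\rho^*)^{2N-k+1}\dd x'\lesssim M\int_{S'}d^{2N-k+1}\dd\mathcal H^{k-1}\lesssim M .
\]
This proves \eqref{eq:XY}.

\emph{Step 2: superlevel sets of $m$.} Fix $h\ge1$, and consider the convex set $\Pi_h=\{z\in\Pi:m(z)>1/h\}$. We claim that there is $M=M(h)$, independent of $\tau$, with the following property: every cube $I\subset\Pi$ of side $c_0$ within distance $C_0$ of $\Pi_h$ has at least half of its measure in $\chi^{-1}(X_M\cup Y_M)$.

If not, take for $M=n$ a parameter $\tau_n$ and a cube $z^n+(0,c_0)^k$ for which this fails. The maps
\[
\psi_n(t)=\chi_{\tau_n}(z),\qquad z_j=z_j^n+\log\big(1+(e^{c_0}-1)t_j\big),
\]
are tame, and $t\mapsto z$ is uniformly bi-Lipschitz. On these cubes $m\gtrsim1/h$. Hence \eqref{eq:hyp} holds on the tame sets $Q\setminus\psi_n^{-1}(X_n\cup Y_n)$, which have measure $\gtrsim1$. Lemma~\ref{lem:blow} now contradicts $V\le1$.

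Take a maximal $1$-separated set $\{z^i\}\subset\Pi_h$, and cubes $I_i\subset\Pi$ of side $c_0$ within distance $C_0$ of $z^i$. These cubes have bounded overlap, and $m\asymp m(z^i)$ at bounded distance from $z^i$. By the claim and \eqref{eq:XY},
\begin{equation}\label{eq:level}
\int_{\Pi_h}m\lesssim\sum_im(z^i)\lesssim M(h).
\end{equation}
In particular there are $\lesssim hM(h)$ points $z^i$. As $\Pi_h$ is convex, its diameter is $\lesssim hM(h)$.

\emph{Step 3: summation.} Let $\Delta(h)$ be the supremum of $1$ and of all numbers $e^{z_j-z'_j}$, taken over all $\tau$, all $j$ and all $z,z'\in\Pi_h$. It is finite by Step 2, and it is a nondecreasing semialgebraic function of $h$. Hence $\Delta(h)\le h^C$ for $h\ge2$, and so $|\Pi_{2^i}|\lesssim i^k$ for $i\ge1$. Together with \eqref{eq:level} for $h=1$ this gives
\[
\int_\Pi m\le\int_{\Pi_1}m+\sum_{i\ge1}2^{1-i}|\Pi_{2^i}|\lesssim1 .
\]
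The induction is complete.\hfill$\square$

\section{Criteria without capacity}
\subsection{Inscribed ellipsoids}
Put $V=V(\Omega)$ and $V_\infty=\lim_{R\to\infty}V(\Omega\setminus\bar B_R)$, with $V(\emptyset)=0$. Recall that $\alpha>0$.

\begin{theorem}\label{thm:geom}
Assume one of the following:
\begin{itemize}
\item[\rm(i)] $\Omega$ is semialgebraic and $\frac1q\le\frac1p+\frac1N$;
\item[\rm(ii)] $q\ge p>N$;
\item[\rm(iii)] $N=2$, $\Omega$ is simply connected and $q\ge p$.
\end{itemize}
Then $\Lambda\asymp V^\alpha$ and $\beta\asymp V_\infty^\alpha$, with constants depending only on $N,p,q$ and, in case {\rm(i)}, on the complexity of $\Omega$. In particular, $\B$ is relatively compact in $L^q(\Omega)$ if and only if $V_\infty=0$.
\end{theorem}
\begin{proof}
We use Theorem~\ref{thm:main}, with $\gamma$ at our disposal. The lower bounds hold because inscribed ellipsoids are almost inscribed.

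(i) Let $\F$ be a packing of shape $T$. By Lemma~\ref{lem:avoid}, each $E\in\F$ contains an almost inscribed translate $E'$ of $\delta E$ that misses $\partial\Omega$. As $E'$ meets $\Omega$, it lies in $\Omega$. For $q\ge p$ this already gives $[\F]\le CV^\alpha$.

Let $q<p$. The sets $T^{-1}E'$ are disjoint balls in $T^{-1}\Omega$, and the integral of $\dist(\cdot,\partial T^{-1}\Omega)^N$ over each is at least $c|E'|^2$. Theorem~\ref{thm:vol}, applied to $T^{-1}\Omega$, gives $\sum|E'|^2\le CV^2$. The assumption on $q$ means $s\ge N$, that is, $\alpha s=1+s/N\ge2$. Hence
\[
[\F]^s\le CV^{\alpha s-2}\sum|E'|^2\le CV^{\alpha s}.
\]
Thus $\Theta\le CV^\alpha$. The same argument for $\Omega\setminus\bar B_R$, whose complexity is bounded independently of $R$, gives $\Theta_R\le CV(\Omega\setminus\bar B_R)^\alpha$.

(ii) By Morrey's inequality the capacities of the points of $\bar B_1$ are bounded below. For small $\gamma$, almost inscribed ellipsoids therefore lie in $\Omega$.

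(iii) If $\bar B_{1/2}\not\subset g^{-1}\Omega$, then $\bar B_1\setminus g^{-1}\Omega$ contains a continuum joining $\bar B_{1/2}$ to $\partial B_1$. Its projection on some line has length at least $\frac12$, so every admissible $\varphi$ has $\|\nabla\varphi\|_1\ge\frac12$. For small $\gamma$, the concentric half of an almost inscribed ellipse therefore lies in $\Omega$.
\end{proof}

The range in (i) is optimal in every dimension.

\begin{proposition}
If $\frac1q>\frac1p+\frac1N$, there is a semialgebraic domain with $V_\infty=0$ for which $\B$ is unbounded in $L^q$.
\end{proposition}
\begin{proof}
Now $s<N$. Choose rational numbers $a$ and $b\in(0,1)$ with $\frac1{2N-1}<a<\frac1{N-1+s}$ and $b>2-(2N-1)a$. Let
\[
\Omega=\{x_1>1,\ |x_2-x_1^b|<x_1^{-a},\ |x_j|<x_1^{-a}\text{ for }j\ge3\}.
\]
Suppose an ellipsoid $E\subset\Omega$ projects onto the interval $[t,t+\ell]$ of the first axis. It contains a segment lying over this interval. Taking a second difference of $x_1^b$ along the segment, we get $\min(\ell,t)^2t^{b-2}\le Ct^{-a}$. For large $t$ this forces $\ell\le Ct^{1-(a+b)/2}$. Then
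\[
|E|\le C\ell\,t^{-a(N-1)}\le Ct^{(2-b-(2N-1)a)/2}\to0,
\]
so $V_\infty=0$. On the other hand, the part of $\Omega$ over $[t,2t]$ contains $ct^{1+a}$ disjoint balls of radius $ct^{-a}$. For this packing $[\F]^s\ge ct^{1-a(N-1+s)}\to\infty$.
\end{proof}

\subsection{Horns and sublevel sets of forms}
In this subsection $p$ and $q$ satisfy \eqref{eq:range}.

\begin{corollary}
Let $f>0$ be continuous and nonincreasing on $[0,\infty)$, and let $\Omega=\{x_1>0,\ |\bar x|<f(x_1)\}$. Then $\B$ is relatively compact in $L^q$ if and only if $tf(t)^{N-1}\to0$ as $t\to\infty$.
\end{corollary}
\begin{proof}
The condition is necessary because $\Omega$ contains the cylinders $\{t/2<x_1<t,\ |\bar x|<f(t)\}$. If it holds, then for large $R$ the set $\Omega\setminus\bar B_R$ lies in $H_\varepsilon=\{x_1>0,\ x_1|\bar x|^{N-1}<\varepsilon\}$. An ellipsoid in $H_\varepsilon$ centered over $x_1=t$ has width at most $2t$ in the first direction and central section at most $C\varepsilon/t$. So $V(H_\varepsilon)\le C\varepsilon$. By Theorem~\ref{thm:geom}(i), $\Theta_R(\Omega)\le\Theta(H_\varepsilon)\le C\varepsilon^\alpha$.
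\end{proof}

The next two conditions are the real analogs of semistability and stability in geometric invariant theory. We write $\|P\|=\max_{\bar B_1}|P|$.

\begin{corollary}\label{cor:forms}
Let $P$ be a real homogeneous polynomial of degree $m\ge1$, and let $\Omega=\{|P|<1\}$. Then $\B$ is bounded in $L^q$ if and only if $\inf_{T\in SL(N)}\|P\circ T\|>0$. It is relatively compact if and only if $\|P\circ T\|\to\infty$ as $|T|\to\infty$ in $SL(N)$.
\end{corollary}
\begin{proof}
If $r^m\|P\circ T\|<1$, then $rT\bar B_1\subset\Omega$. Conversely, if $y+rT\bar B_1\subset\Omega$, the polynomial $x\mapsto P(y+rTx)$ has bounded coefficients. Its two highest homogeneous parts give
\begin{equation}\label{eq:forms}
r^m\|P\circ T\|\le C,\qquad r^{m-1}\|(y\cdot\nabla P)\circ T\|\le C.
\end{equation}
In view of Theorem~\ref{thm:geom}, this proves the first claim.

If $\|P\circ T_k\|$ is bounded while $|T_k|\to\infty$, then $\Omega$ contains centered ellipsoids of fixed volume and unbounded length. Near their ends they contain homothetic copies of ratio $\frac14$ that escape to infinity, so $V_\infty>0$.

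Suppose instead that $\|P\circ T\|\to\infty$. Then $y\cdot\nabla P\not\equiv0$ for $y\ne0$, since otherwise $P$ would be invariant under the shears along $y$. For $r\ge r_0>0$, \eqref{eq:forms} now bounds $T$, $r$ and $y$ in turn. Hence $V_\infty=0$.
\end{proof}

\begin{remark}
For a nondegenerate indefinite quadratic form, $\B$ is bounded but not relatively compact throughout \eqref{eq:range}: the discriminant is invariant, and the stabilizer is noncompact. This includes exponents $q<p$. For the gradient norm, by contrast, boundedness and compactness are equivalent when $1\le q<p$ \cite{Maz,BR}.
\end{remark}

\section{Open problems}
\begin{enumerate}
\item Our proof of Theorem~\ref{thm:vol} gives no explicit constant. How does $C(N,\nu)$ grow with $\nu$?
\item Among the forms in Corollary~\ref{cor:forms} for which $\B$ is bounded but not relatively compact, which admit a minimizer in \eqref{eq:gs}?
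\end{enumerate}

\section*{Appendix}
\textbf{1.} We use the following standard facts, for which see \cite{vdD}.
\begin{itemize}
\item Sets defined from semialgebraic sets by first order formulas are semialgebraic. The sets of complexity at most $\nu$ in $\R^n$ form one semialgebraic family.
\item In a semialgebraic family the number of connected components is bounded, and a point can be chosen semialgebraically in each nonempty member.
\item Semialgebraic sets and maps admit finite $C^r$ cell decompositions, also in families.
\item A semialgebraic function on a half-line grows at most polynomially at infinity.
\end{itemize}
It follows that a tame set of dimension at most $k$ in $\R^N$ is, up to a set of smaller dimension, a finite union of tame pieces each of which becomes, after a permutation of coordinates, the graph of a $C^2$ map $F$ on an open subset of $\R^k$ with $|\partial_jF^i|\le1$. Indeed, one sorts the smooth points according to the largest Pl\"ucker coordinate of the tangent plane, and then takes a cell decomposition.

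\medskip\noindent
\textbf{2.} The preparation theorem originates in work of Parusi\'nski \cite{Par} and of Lion and Rolin \cite{LR}. We use the semialgebraic case of the version of van den Dries and Speissegger \cite{DS}.

\emph{Let $f_1,\dots,f_l:\R^n\times\R\to\R$ be semialgebraic. There is a finite cover of $\R^{n+1}$ by semialgebraic sets such that, on each of them,
\[
t\ne\theta(x),\qquad f_i(x,t)=a_i(x)\,|t-\theta(x)|^{r_i}\,u_i(x,t),\qquad|u_i-1|<\tfrac12,
\]
with semialgebraic functions $\theta,a_i,u_i$ and rational numbers $r_i$ depending on the set.}

\end{document}
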